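\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\idn}[1]{\llbracket #1 \rrbracket}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert_\infty}
\newcommand{\dconv}{\xrightarrow{\;\mathcal{D}\;}}
\DeclareMathOperator{\OT}{OT}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

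\title{\bf An Elementary Proof of the Limit Law for \\
Optimal Transport in Factorial Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Groppe2025} found the joint limit distribution of the optimal transport costs of linear contrasts of empirical measures on a finite space. Their proof combines two stability theorems for linear programs, the calculus of Hadamard directional derivatives and the functional delta method. We give a proof of about one page that uses none of these. Near any signed measure, the increment of the transport cost is \emph{equal} to the function that appears in the limit, because finitely many strict inequalities survive a small perturbation. The limit law then follows from the central limit theorem, the continuous mapping theorem and Slutsky's lemma. No other result is assumed, not even the duality theorem, and the argument applies to every real cost matrix.
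\end{abstract}

\section{Introduction}

Many questions about several populations ask whether certain linear combinations of their distributions vanish. Equality of all groups, absence of a main effect and absence of an interaction are of this kind. For distributions on a finite metric space, \citet{Groppe2025} measure each such contrast by the optimal transport (OT) cost of moving its positive part onto its negative part. The sum of these costs gives their factorial design OT test (FDOTT).

The asymptotic theory of this test rests on their Theorem~2.1, a joint limit law that holds under the null hypothesis and under every fixed alternative. The purpose of this note is to prove that theorem, in full, by a short and self-contained argument.

\subsection{Transport Cost of a Signed Measure}

Write $\idn{N} \defeq \{1,\ldots,N\}$ and fix a cost matrix $c \in \R^{N\times N}$. \citet{Groppe2025} state their theorem for a metric $c$ and comment that less would do. Here $c$ is arbitrary. For non-negative $a,b \in \R^N$ with the same total mass $E \geq 0$, let $\Pi(a,b)$ be the set of non-negative $N \times N$ matrices (plans) with row sums $a$ and column sums $b$. This set is compact. It contains $ab^\top/E$ if $E>0$, and the zero matrix if $E=0$. Thus
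\[
  \OT_c(a,b) \defeq \min_{\pi \in \Pi(a,b)} \sum_{i,j=1}^N c_{ij}\pi_{ij}
\]
is well defined. A vector $\tau$ in $\Delta_N^\pm \defeq \{\tau \in \R^N : \sum_i \tau_i = 0\}$ has Jordan parts $\tau^+ \defeq \max(\tau,0)$ and $\tau^- \defeq \max(-\tau,0)$ of equal mass, and we put
\[
  F(\tau) \defeq \OT_c(\tau^+,\tau^-)\,.
\]
This is the quantity $\OT_c^\pm(\tau,0)$ of \citet{Groppe2025}, which goes back to \citet{Ambrosio2011} and \citet{Mainini2012}.

For $w = (u,v) \in \R^N \times \R^N$, let $g_w(\tau) \defeq \inner{u}{\tau^+} + \inner{v}{\tau^-}$. The sets of feasible and of optimal dual pairs are
\[
  \Phi \defeq \{(u,v) : u_i + v_j \leq c_{ij} \text{ for all } i,j \in \idn{N}\}\,, \qquad
  \Phi^*(\tau) \defeq \{ w \in \Phi : g_w(\tau) = F(\tau)\}\,.
\]

\subsection{The Statistical Setting} \label{subsec:setting}

Let $\mu^1,\ldots,\mu^{\K}$ be probability vectors on $\idn{N}$. For each $k \in \idn{\K}$, let $\hmu^k_{n_k}$ be the vector of relative frequencies in an i.i.d.\ sample of size $n_k$ from $\mu^k$. The $\K$ samples are independent. We collect these vectors as the rows of $\K \times N$ matrices $\mu$ and $\hmu_n$. The design is a matrix $L \in \R^{M \times \K}$ whose rows sum to zero, so the rows $[L\mu]_m$ and $[L\hmu_n]_m$ belong to $\Delta_N^\pm$. Set
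\[
  \rho_n \defeq \Bigl( \sum_{k=1}^{\K} \frac{1}{n_k} \Bigr)^{-1}\,, \qquad
  n_\star \defeq \min_{k \in \idn{\K}} n_k\,.
\]
All limits are taken as $n_\star \to \infty$ with $\rho_n/n_k \to \delta_k \in [0,1]$ for every $k$. Finally, $G$ denotes a random $\K \times N$ matrix with independent rows
\[
  G^k \sim \mathcal{N}\bigl(0, \delta_k \Sigma(\mu^k)\bigr)\,, \qquad
  \Sigma(p) \defeq \operatorname{diag}(p) - pp^\top\,.
\]

\subsection{Theory: Main Results}

The limit law (Theorem~\ref{thm:limit}) is expressed through a function $D_\tau$, which is defined as a maximum over $\Phi^*(\tau)$. We show in Theorem~\ref{thm:exact} that
\[
  F(\tau + h) - F(\tau) = D_\tau(h) \qquad \text{for all sufficiently small } h \in \Delta_N^\pm\,,
\]
with no remainder. The inequality ``$\geq$'' is weak duality. For equality it is enough to find one dual pair that is optimal at both $\tau$ and $\tau+h$. Such a pair exists because a single finite set contains an optimal pair for every signed measure. Consequently, with probability tending to one, the centered and scaled statistic is a fixed continuous function of $\sqrt{\rho_n}(\hmu_n - \mu)$.

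\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:limit} known to us is that of \citet{Groppe2025}, who follow the route of \citet{Sommerfeld2018} through Hadamard directional differentiability and the delta method. For probability measures on more general spaces, \citet{delBarrio2024} and \citet{Hundrieser2024} write the cost as a supremum by Kantorovich duality, differentiate the supremum, and again apply the delta method.

The closest work in method is \citet{Klatt2022}. They already avoid the delta method for the optimal value of a random linear program (LP) by working with its finitely many dual feasible bases, and the use of finiteness for such a limit law is due to them. The underlying facts are classical: the value of an LP is piecewise linear in the right-hand side \citep{Walkup1969}, and a small change of the objective creates no new optimizers \citep[see][]{Mangasarian1979}. Signed measures add two difficulties. First, the right-hand side $(\tau^+,\tau^-)$ is not linear in $\tau$, and its limit has atoms at the zeros of $\tau$, whereas the statement in the arXiv version of \citet{Klatt2022} assumes an absolutely continuous limit. Second, $\Phi^*(\tau)$ is not the convex hull of finitely many points, even up to additive constants, since $u_i$ can be lowered at will whenever $\tau_i \leq 0$. Below, the single inequality \eqref{eq:key} deals with both, and bases are not needed.

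The shortest-path construction in Lemma~\ref{lem:finite} is the standard construction of node potentials for minimum cost flows \citep[Chapter~9]{Ahuja1993}. We reproduce it so that the proof assumes nothing from optimization. What is new here is the resulting proof of the limit law, not these ingredients.

\subsection{Organization}

Section~\ref{sec:theory} states the limit law, the identity behind it and some consequences. Section~\ref{sec:discussion} compares the argument with the original one. The complete proof of the limit law is in Appendices~\ref{app:exact} and~\ref{app:limit}, and the consequences are proved in Appendix~\ref{app:consequences}.

\section{Theory: Limit Distributions} \label{sec:theory}

For $\tau, h \in \Delta_N^\pm$, define $U_\tau(h), V_\tau(h) \in \R^N$ by
\begin{equation} \label{eq:UV}
  \bigl(U_\tau(h)_i,\, V_\tau(h)_i\bigr) \defeq
  \begin{cases}
    (h_i,\, 0) & \text{if } \tau_i > 0\,, \\
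    (h_i^+,\, h_i^-) & \text{if } \tau_i = 0\,, \\
    (0,\, -h_i) & \text{if } \tau_i < 0\,.
  \end{cases}
\end{equation}
These are the maps $U$ and $V$ of \citet{Groppe2025}, written for one row at a time. Put
\begin{equation} \label{eq:D}
  D_\tau(h) \defeq \max_{(u,v) \in \Phi^*(\tau)} \inner{u}{U_\tau(h)} + \inner{v}{V_\tau(h)}\,.
\end{equation}
That this maximum exists is part of Theorem~\ref{thm:exact}.

\subsection{Factorial Design}

The result to be proved is the following.

\begin{theorem}[{\citealp[Theorem~2.1]{Groppe2025}}] \label{thm:limit}
  In the setting of Section~\ref{subsec:setting}, for any $c \in \R^{N \times N}$, as $n_\star \to \infty$,
  \[
    \sqrt{\rho_n}\, \Bigl[ F([L\hmu_n]_m) - F([L\mu]_m) \Bigr]_{m \in \idn{M}}
    \dconv \Bigl[ D_{[L\mu]_m}([LG]_m) \Bigr]_{m \in \idn{M}}\,.
  \]
\end{theorem}

We deduce it from a deterministic identity.

\begin{theorem}[Exact local expansion] \label{thm:exact}
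  Let $\tau \in \Delta_N^\pm$. The maximum in \eqref{eq:D} is attained for every $h \in \Delta_N^\pm$. The function $D_\tau$ is continuous on $\Delta_N^\pm$ and satisfies $D_\tau(th) = tD_\tau(h)$ for $t>0$. Moreover, there is an $\eps = \eps(\tau,c) > 0$ such that
  \begin{equation} \label{eq:exact}
    F(\tau+h) - F(\tau) = D_\tau(h) \qquad \text{for all } h \in \Delta_N^\pm \text{ with } \norm{h} < \eps\,.
  \end{equation}
\end{theorem}

For a constant $s>0$, the FDOTT statistic is $T_n^L(\hmu_n) \defeq s^{-1}\sqrt{\rho_n} \sum_{m=1}^M F([L\hmu_n]_m)$. Part~a) below recovers its limit laws \citep[Theorems~2.2 and~2.3]{Groppe2025}. Part~b) shows that, for a metric cost, the Jordan parts can be removed from the limit, which takes the familiar Kantorovich--Rubinstein form.

\begin{corollary} \label{cor:consequences}
  Assume the setting of Theorem~\ref{thm:limit}.
  \begin{itemize}
    \item[a)] (Test statistic). We have $T_n^L(\hmu_n) - T_n^L(\mu) \dconv s^{-1} \sum_{m=1}^M D_{[L\mu]_m}([LG]_m)$. If $L\mu = 0$, then $T_n^L(\hmu_n) \dconv s^{-1}\sum_{m=1}^M F([LG]_m)$.
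    \item[b)] (Metric costs). If $c$ is a metric, then for all $\tau, h \in \Delta_N^\pm$,
    \[
      D_\tau(h) = \max \bigl\{ \inner{f}{h} : f \in \R^N,\ f_i - f_j \leq c_{ij} \text{ for all } i,j,\ \inner{f}{\tau} = F(\tau) \bigr\}\,.
    \]
  \end{itemize}
\end{corollary}

\begin{remark}[Dependent data]
  The sampling model enters the proof only through $\rho_n \to \infty$ and $\sqrt{\rho_n}(\hmu_n - \mu) \dconv G$. The proof therefore also gives the extension in \citet[Remark~1.2]{Groppe2025}, where $\rho_n$ is any diverging sequence and $G$ is any weak limit.
\end{remark}

\subsection{Factorial Design: An Example}

\begin{example}[Two samples on three points]
  Let $N=3$, $L = (1,-1)$ and $c_{ij} = |i-j|^p$ with $p \geq 1$. Suppose that $\tau = \mu^1 - \mu^2 = (a,0,-a)$ with $a>0$, and let $h \in \Delta_3^\pm$ satisfy $\norm{h} < a$. There is only one plan between $(\tau+h)^+$ and $(\tau+h)^-$. Its cost is $2^p(a+h_1) + h_2$ if $h_2 \geq 0$, and $2^p(a-h_3) - h_2$ otherwise. Hence
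  \[
    D_\tau(h) = F(\tau+h) - F(\tau) = 2^{p-1}(h_1 - h_3) - (2^{p-1}-1)\,|h_2|\,.
  \]
  For the metric $p=1$ this is linear in $h$. For $p>1$ it is not even convex, so the terms $h_i^\pm$ in \eqref{eq:UV} cannot be removed for general costs.
\end{example}

\section{Discussion} \label{sec:discussion}

Besides the central limit theorem and the basic rules of weak convergence, the proof of \citet{Groppe2025} imports five results:
\begin{enumerate}
  \item the formula for the directional derivative of the value of an LP \citep{Gal1997};
  \item the local Lipschitz continuity of that value \citep{Gisbert2019};
  \item the passage from G\^ateaux to Hadamard directional derivatives \citep{Shapiro1990};
  \item the chain rule for such derivatives \citep{Shapiro1990};
  \item the delta method for such derivatives \citep{Roemisch2006}.
\end{enumerate}
The first identifies $D_\tau$, and it is replaced here by Lemma~\ref{lem:finite} and inequality \eqref{eq:key}. The other four control a remainder along varying and random directions. By \eqref{eq:exact} this remainder is zero, so those steps disappear. The Hadamard directional differentiability of $F$ \citep[Theorem~A.1]{Groppe2025} becomes a by-product: if $h_r \to h$ in $\Delta_N^\pm$ and $t_r \downarrow 0$, then $[F(\tau + t_rh_r) - F(\tau)]/t_r$ equals $D_\tau(h_r)$ for large $r$, and so tends to $D_\tau(h)$.

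The argument depends on the ground space being finite, as it is in the theorem. It does not address the extensions to countable or continuous spaces that \citet{Groppe2025} suggest. The radius $\eps$ depends on $\tau$, so no uniformity in $\mu$ is claimed.

\begin{thebibliography}{99}

\bibitem[Ahuja et~al.(1993)]{Ahuja1993}
Ahuja, R.~K., Magnanti, T.~L., \& Orlin, J.~B. (1993).
\emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall.

\bibitem[Ambrosio et~al.(2011)]{Ambrosio2011}
Ambrosio, L., Mainini, E., \& Serfaty, S. (2011).
Gradient flow of the Chapman--Rubinstein--Schatzman model for signed vortices.
\emph{Annales de l'Institut Henri Poincar\'e C}, 28, 217--246.

\bibitem[del Barrio et~al.(2024)]{delBarrio2024}
del Barrio, E., Gonz\'alez-Sanz, A., \& Loubes, J.-M. (2024).
Central limit theorems for semi-discrete Wasserstein distances.
\emph{Bernoulli}, 30. arXiv:2202.06380.

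\bibitem[Gal \& Greenberg(1997)]{Gal1997}
Gal, T., \& Greenberg, H.~J., eds. (1997).
\emph{Advances in Sensitivity Analysis and Parametric Programming}. Kluwer.

\bibitem[Gisbert et~al.(2019)]{Gisbert2019}
Gisbert, M.~J., C\'anovas, M.~J., Parra, J., \& Toledo, F.~J. (2019).
Lipschitz modulus of the optimal value in linear programming.
\emph{Journal of Optimization Theory and Applications}, 182, 133--152.

\bibitem[Groppe et~al.(2025)]{Groppe2025}
Groppe, M., Niem\"oller, L., Hundrieser, S., Ventzke, D., Blob, A., K\"oster, S., \& Munk, A. (2025).
Optimal transport based testing in factorial designs. arXiv:2509.13970.

\bibitem[Hundrieser et~al.(2024)]{Hundrieser2024}
Hundrieser, S., Klatt, M., Munk, A., \& Staudt, T. (2024).
A unifying approach to distributional limits for empirical optimal transport.
\emph{Bernoulli}, 30. arXiv:2202.12790.

\bibitem[Klatt et~al.(2022)]{Klatt2022}
Klatt, M., Munk, A., \& Zemel, Y. (2022).
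Limit laws for empirical optimal solutions in random linear programs.
\emph{Annals of Operations Research}, 315, 251--278. arXiv:2007.13473.

\bibitem[Mainini(2012)]{Mainini2012}
Mainini, E. (2012).
A description of transport cost for signed measures.
\emph{Journal of Mathematical Sciences}, 181, 837--855.

\bibitem[Mangasarian \& Meyer(1979)]{Mangasarian1979}
Mangasarian, O.~L., \& Meyer, R.~R. (1979).
Nonlinear perturbation of linear programs.
\emph{SIAM Journal on Control and Optimization}, 17, 745--752.

\bibitem[R\"omisch(2006)]{Roemisch2006}
R\"omisch, W. (2006).
Delta method, infinite dimensional.
In \emph{Encyclopedia of Statistical Sciences}. Wiley.

\bibitem[Shapiro(1990)]{Shapiro1990}
Shapiro, A. (1990).
On concepts of directional differentiability.
\emph{Journal of Optimization Theory and Applications}, 66, 477--487.

\bibitem[Sommerfeld \& Munk(2018)]{Sommerfeld2018}
Sommerfeld, M., \& Munk, A. (2018).
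Inference for empirical Wasserstein distances on finite spaces.
\emph{Journal of the Royal Statistical Society, Series B}, 80, 219--238.

\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Exact Local Expansion} \label{app:exact}

Let $\sigma \in \Delta_N^\pm$ and let $\pi \in \Pi(\sigma^+,\sigma^-)$ be an optimal plan. Every $w = (u,v) \in \Phi$ satisfies the weak duality inequality
\begin{equation} \label{eq:weak}
  g_w(\sigma) = \sum_{i,j} (u_i + v_j)\,\pi_{ij} \leq \sum_{i,j} c_{ij}\,\pi_{ij} = F(\sigma)\,.
\end{equation}

\begin{lemma} \label{lem:finite}
  There is a finite set $S \subset \Phi$ such that $F(\sigma) = \max_{w \in S} g_w(\sigma)$ for all $\sigma \in \Delta_N^\pm$.
\end{lemma}

\begin{proof}
  Take $\sigma$ and $\pi$ as above. On the nodes $1,\ldots,N,1',\ldots,N'$, draw an arc $i \to j'$ of length $c_{ij}$ for all $i,j$, and an arc $j' \to i$ of length $-c_{ij}$ whenever $\pi_{ij}>0$. No directed cycle has negative length. Otherwise, add a small $\eta>0$ to $\pi_{ij}$ for each of its arcs $i \to j'$, and subtract $\eta$ for each of its arcs $j' \to i$. This keeps the row and column sums and gives a cheaper plan.

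  Deleting cycles thus never lengthens a walk. Hence, among all walks ending at a node $x$, with any starting node and including the empty walk, there is a least length $d(x)$. Appending an arc to a shortest walk shows that $d(j') \leq d(i) + c_{ij}$ for all $i,j$, and that $d(i) \leq d(j') - c_{ij}$ if $\pi_{ij}>0$. So $u_i \defeq -d(i)$ and $v_j \defeq d(j')$ define a pair in $\Phi$ that gives equality in \eqref{eq:weak}. This pair is determined by $c$ and the set $\{(i,j) : \pi_{ij}>0\}$, so only finitely many pairs arise as $\sigma$ and $\pi$ vary. Let $S$ consist of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Let $S$ be as in Lemma~\ref{lem:finite}. Choose $\eps>0$ such that, for every $h \in \Delta_N^\pm$ with $\norm{h}<\eps$,
  \begin{itemize}
    \item[(i)] $|h_i| < |\tau_i|$ whenever $\tau_i \neq 0$;
    \item[(ii)] $g_w(\tau+h) < g_{w'}(\tau+h)$ whenever $w,w' \in S$ and $g_w(\tau) < g_{w'}(\tau)$.
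  \end{itemize}
  This is possible because these are finitely many strict inequalities between continuous functions of $h$, all true at $h=0$. Fix such an $h$. By (i) and \eqref{eq:UV}, we have $(\tau+h)^+ = \tau^+ + U_\tau(h)$ and $(\tau+h)^- = \tau^- + V_\tau(h)$. Together with \eqref{eq:weak}, this gives, for every $w = (u,v) \in \Phi^*(\tau)$,
  \begin{equation} \label{eq:key}
    \inner{u}{U_\tau(h)} + \inner{v}{V_\tau(h)} = g_w(\tau+h) - F(\tau) \leq F(\tau+h) - F(\tau)\,.
  \end{equation}
  Now let $w$ maximize $g_w(\tau+h)$ over $S$. By (ii), it also maximizes $g_w(\tau)$ over $S$. By Lemma~\ref{lem:finite}, this $w$ therefore lies in $\Phi^*(\tau)$ and gives equality in \eqref{eq:key}. This proves \eqref{eq:exact}, and shows that the maximum in \eqref{eq:D} is attained in $S \cap \Phi^*(\tau)$ when $\norm{h}<\eps$.

  Replacing $h$ by $th$ with $t>0$ multiplies $U_\tau(h)$ and $V_\tau(h)$ by $t$. Hence the maximum is attained in $S \cap \Phi^*(\tau)$ for every $h \in \Delta_N^\pm$, and $D_\tau(th) = tD_\tau(h)$. Since $U_\tau$ and $V_\tau$ are continuous, $D_\tau$ is a maximum of finitely many continuous functions, and so it is continuous.
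\end{proof}

\subsection{Distributional Limits} \label{app:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  The vector $\hmu^k_{n_k}$ is the average of $n_k$ i.i.d.\ vectors with mean $\mu^k$ and covariance $\Sigma(\mu^k)$. The central limit theorem, $\rho_n/n_k \to \delta_k$ and the independence of the samples give $\sqrt{\rho_n}(\hmu_n - \mu) \dconv G$. Hence
  \[
    H_n \defeq \sqrt{\rho_n}\,(L\hmu_n - L\mu) \dconv LG
  \]
  in the closed subspace $(\Delta_N^\pm)^M$ of $\R^{M \times N}$. Since $\rho_n \geq n_\star/\K \to \infty$, it follows that $L\hmu_n - L\mu \to 0$ in probability. Apply Theorem~\ref{thm:exact} at each of the $M$ points $[L\mu]_m$. With probability tending to one,
  \[
    \sqrt{\rho_n}\,\Bigl[ F([L\hmu_n]_m) - F([L\mu]_m) \Bigr]_{m \in \idn{M}}
    = \Bigl[ D_{[L\mu]_m}([H_n]_m) \Bigr]_{m \in \idn{M}}\,.
  \]
  The right-hand side is a fixed continuous function of $H_n$, so it converges in distribution to $[D_{[L\mu]_m}([LG]_m)]_{m \in \idn{M}}$. By Slutsky's lemma, so does the left-hand side.
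\end{proof}

\subsection{Consequences} \label{app:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
  a) Sum the coordinates in Theorem~\ref{thm:limit}. For the case $L\mu=0$, note that $F(0)=0$, $\Phi^*(0) = \Phi$, $U_0(h) = h^+$ and $V_0(h) = h^-$. Thus $D_0 = F$ by \eqref{eq:weak} and Lemma~\ref{lem:finite}.

  b) We use the usual $c$-transform. For $(u,v) \in S$, put $f_i \defeq \min_j (c_{ij} - v_j)$. Feasibility gives $f \geq u$, the condition $c_{ii}=0$ gives $-f \geq v$, and the triangle inequality gives $(f,-f) \in \Phi$. Hence $g_{(u,v)} \leq g_{(f,-f)} \leq F$, and $S$ may be chosen to consist of pairs $(f,-f)$. By the proof of Theorem~\ref{thm:exact}, the maximum in \eqref{eq:D} may then be restricted to the pairs of this form in $\Phi^*(\tau)$. For these, $g_{(f,-f)}(\tau) = \inner{f}{\tau}$, and the objective in \eqref{eq:D} equals $\inner{f}{U_\tau(h) - V_\tau(h)} = \inner{f}{h}$.
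\end{proof}

\end{document}
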